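# A short proof of the optimal lower bound for very sparse oblivious subspace embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu proved that an oblivious subspace embedding with $s\le(1/2-o(1))/\varepsilon$ nonzeros per column needs $\Omega\big(d^2/(\varepsilon^2s^{1+O(\delta)}\log^{13}s)\big)$ rows. We give a short, elementary proof of a stronger bound. For $s\le 1/(2.001\varepsilon)$ our bound is $\Omega\big(d^2/(\varepsilon^2\delta\log 2s)\big)$, which we show is optimal for large $d$. The proof combines a Welch bound for sparse vectors with a swapping argument. We also correct the endpoint of the sparsity range printed in their theorem, and reprove their second trade-off.

## 1. Introduction

A random matrix $\Pi\in\mathbb R^{m\times n}$ is an *oblivious subspace embedding* (OSE) with parameters $d,\varepsilon,\delta$ if every $d$-dimensional subspace $T\subseteq\mathbb R^n$ satisfies
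$$\Pr\big[\,\forall x\in T:\ (1-\varepsilon)\|x\|\le\|\Pi x\|\le(1+\varepsilon)\|x\|\,\big]\ge1-\delta .$$
The same guarantee then holds for subspaces of smaller dimension. The OSE is *$s$-sparse* if each column $\Pi_j$ has at most $s$ nonzero entries. Logarithms are to base 2, and throughout
$$\gamma=(1-\varepsilon)^2-2\varepsilon s .$$

### Previous results

For $s=1$, CountSketch achieves $m=O(d^2/(\varepsilon^2\delta))$ [CW, NN13b]. Nelson and Nguyễn proved $m=\Omega(d^2)$ for $s=1$ [NN13a], and $m=\Omega(\varepsilon^2d^2)$ for $s\le c/\varepsilon$ [NN14]. Li and Liu [LL22] showed that CountSketch is optimal for $s=1$; see [DDG] for explicit constants. They also proved $m=\Omega(\varepsilon^{O(\delta)}d^2)$ for $s\le1/(9\varepsilon)$.

The best bound I know of is the main theorem of Li and Liu [LL, Theorem 2]. For small $\varepsilon$ and $\delta$, $d\ge\varepsilon^{-2}$, $n\ge K_0d^2/(\varepsilon^2\delta)$ and $3\le s\le(1/2-o(1))/\varepsilon$, it gives
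$$m\ge \frac{c_0\,d^2}{\varepsilon^2\,s^{1+K_1\delta}\log^{13}s}.\tag{1}$$
Their proof uses a "great collision lemma", two greedy algorithms, several rounds of pigeonholing and rejection sampling. I know of no other proof. They conjectured that $m=\Omega(d^2/\varepsilon^2)$ when $s\le c/\varepsilon$.

### What is new

**Theorem 1.** *Let $0<\varepsilon,\delta\le1/10$, $d\ge\varepsilon^{-2}$, $n\ge d^2/(\varepsilon^2\delta)$, $s\ge1$ and $\gamma>0$. Every $s$-sparse OSE has*
$$m\ \ge\ 2^{-19}\,\frac{\gamma^2d^2}{\varepsilon^2\,\delta\,\lceil\log 8s\rceil}.$$

Section 2 contains the entire proof and uses no outside results. The later sections are complements. Section 3 shows that the bound is sharp.

**Theorem 2.** *Fix $0<\varepsilon,\delta\le1/10$ and $s\ge1$. For all sufficiently large $d$ and all $n\ge d$, there are $s$-sparse OSEs with*

- (a) $m=O\big(d^2/(\varepsilon^2\delta\log2s)\big)$;
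- (b) $m=O\big(\max(\gamma,\varepsilon)^2d^2/(\varepsilon^2\delta)\big)$;
- (c) $m=O_{\varepsilon,\delta}(d^{3/2})$, *provided* $s\ge1/(2\varepsilon-2\varepsilon^2)$.

Thus, for large $d$, the conjecture of Li and Liu fails by exactly a factor $\Theta(\log 2s)$. Section 4 gives a short proof of their second trade-off [LL, Theorem 3].

### The range of $s$

Theorem 1 implies (1), even with $K_1=0$, whenever
$$s\ge3\quad\text{and}\quad\gamma\ge s^{-1/2}\log^{-6}s.\tag{2}$$
For small $\varepsilon$, this includes the range $3\le s\le1/(2.001\varepsilon)$ from the abstract of [LL]. It also includes the whole range covered by their proof. Indeed, the last step of that proof [LL, §4.4.2] needs
$$2\varepsilon s<\big(1-1/\log s\big)\big((1-\varepsilon)^2-1/\log s\big),\tag{3}$$
which forces $\gamma>1/\log s$.

The condition printed in their theorem is instead
$$2\varepsilon s\le(1-\varepsilon)^2+(2\varepsilon-\varepsilon^2)/\log s+1/\log^2s .$$
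This appears to be a miscalculation of (3), and **with this endpoint the statement is false**. For small $\varepsilon$ it allows $s=\lceil1/(2\varepsilon-2\varepsilon^2)\rceil$, because then $2\varepsilon s\le1+4\varepsilon$ and $1/\log^2s\ge6\varepsilon$. Theorem 2(c) contradicts (1) for this $s$.

In fact, (2) is essentially the largest possible range. Take $\delta=1/\log s$ and $\varepsilon$ small. Then Theorem 2(b) contradicts (1) at every $s$ in the printed range with $\gamma\le s^{-1/2}\log^{-8}s$.

## 2. Proof of Theorem 1

We estimate $\mathbb E[Z^2\mathbf 1_{|Z|>\mu}]$, where $Z$ is the inner product of two random columns and $\mu$ is a threshold. Sparsity makes this quantity at least about $\gamma^2/m$. The embedding property makes it at most about $\varepsilon^2\delta\log(2s)/d^2$, once some columns are discarded.

### 2.1 A Welch bound for sparse vectors

Write $\|x\|_0$ for the number of nonzero entries of $x$. The case $\mu=0$ of the following lemma is Welch's bound [W].

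**Lemma 3.** *Let $X,Y$ be i.i.d. bounded random vectors in $\mathbb R^m$, let $Z=\langle X,Y\rangle$, and let $\mu\ge0$. Then*
$$\mathbb E\big[\|X\|^2-\mu\|X\|_0\big]\le\sqrt{m\,\mathbb E[Z^2\mathbf 1_{|Z|>\mu}]}.$$

*Proof.* Put
$$w_r=\mathbb EX_r^2,\qquad p_r=\Pr[X_r\ne0],\qquad R=\{r:w_r>\mu p_r\},\qquad H=\sum_{r\in R}X_rY_r .$$
The difference $Z^2-(Z-H)^2$ is the sum of $X_rX_tY_rY_t$ over all $(r,t)$ with $r\in R$ or $t\in R$. Each term has mean $(\mathbb EX_rX_t)^2\ge0$. The difference is also at most $Z^2$, and it vanishes when $H=0$. Hence
$$\sum_{r\in R}w_r^2\le\mathbb E[Z^2-(Z-H)^2]\le\mathbb E[Z^2\mathbf 1_{|Z|>\mu}]+\mu^2\Pr[H\ne0].$$
A union bound gives $\Pr[H\ne0]\le\sum_{r\in R}p_r^2$. Therefore
$$\mathbb E[Z^2\mathbf 1_{|Z|>\mu}]\ge\sum_{r\in R}(w_r^2-\mu^2p_r^2)\ge\sum_{r\in R}(w_r-\mu p_r)^2\ge\frac1m\Big(\sum_{r\in R}(w_r-\mu p_r)\Big)^2 .$$
By the choice of $R$, the last sum is at least $\sum_{r=1}^m(w_r-\mu p_r)=\mathbb E[\|X\|^2-\mu\|X\|_0]$. ∎

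### 2.2 Conflicts are rare

Consider a finite set of *positions* $a$ with weights $u_a>0$. Suppose the positions are partitioned into *blocks* $B$, each satisfying $\sum_{a\in B}u_a^2=1$. A *list* assigns distinct column indices $j_a$ to the positions. Two positions $a\ne b$ *conflict* if
$$u_au_b\,|\langle\Pi_{j_a},\Pi_{j_b}\rangle|>2\varepsilon .$$
The next lemma adapts the random-sign argument of [LL22, Lemma 4] to unequal weights.

**Lemma 4.** *If there are at most $d$ blocks, then any fixed list has a conflict with probability at most $4\delta$.*

*Proof.* Take independent uniform signs $\sigma_a$. The vectors $x_B=\sum_{a\in B}\sigma_au_ae_{j_a}$ are orthonormal. So, with probability at least $1-\delta$, the Gram matrix $G$ of the vectors $\Pi x_B$ has spectrum in $[(1-\varepsilon)^2,(1+\varepsilon)^2]$. In that event every entry of $G-(1+\varepsilon^2)I$ has absolute value at most $2\varepsilon$.

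Now fix a value of $\Pi$ for which some $a\in B$ and $b\in B'$ conflict, and fix all signs except $\sigma_a,\sigma_b$. The $(B,B')$ entry has the form
$$f=c_0+c_1\sigma_a+c_2\sigma_b+c_3\sigma_a\sigma_b .$$
Here $c_3=u_au_b\langle\Pi_{j_a},\Pi_{j_b}\rangle$, or twice this if $B=B'$, so $|c_3|>2\varepsilon$. Since $c_3$ is the average of $\sigma_a\sigma_bf$, at least one of the four sign choices gives $|f|>2\varepsilon$. Thus $\frac14\Pr[\text{conflict}]\le\delta$. ∎

### 2.3 The swap

Fix $N\le n/2$ positions, in at most $d-1$ blocks. Independently of $\Pi$, choose a uniformly random list $J=(j_1,\dots,j_N)$.

Call an index $i\notin J$ *compatible* if both of the following hold:

- $\|\Pi_i\|\in[1-\varepsilon,1+\varepsilon]$;
- the list obtained by adding $i$ to $J$, with weight 1 in a block of its own, has no conflict at all.

Choose $i,i'$ independently and uniformly from the indices outside $J$. Let $X=\Pi_i$ if $i$ is compatible, and $X=0$ otherwise. Define $Y$ from $i'$ in the same way, and put $Z=\langle X,Y\rangle$.

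Given $(\Pi,J)$, the vectors $X$ and $Y$ are i.i.d. and $s$-sparse. Also $|Z|\le2$. By Lemma 4 and the embedding property for a single vector,
$$\Pr[X\ne0]\ge1-5\delta\ge1/2.\tag{4}$$

**Lemma 5.** *Let $F(z)$ be the number of unordered pairs $\{a,b\}$ of distinct positions with $u_au_b|z|>2\varepsilon$. Then $\mathbb E[F(Z)\mid i\ne i']\le4\delta$.*

*Proof.* Condition on $i\ne i'$ and fix $\{a,b\}$. In $J$, replace $j_a$ by $i$ and $j_b$ by $i'$. The new list is again uniformly random and independent of $\Pi$.

Suppose $u_au_b|Z|>2\varepsilon$. Then $Z\neq0$, so both $i$ and $i'$ are compatible. Since $u_a,u_b\le1$, the pair $\{a,b\}$ is the *only* conflict of the new list. Hence
$$\Pr\big[u_au_b|Z|>2\varepsilon\ \big|\ i\ne i'\big]\le\Pr\big[\{a,b\}\text{ is the only conflict of }J\big].$$
The events on the right are disjoint for different pairs. Sum over the pairs and apply Lemma 4. ∎

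This use of symmetry is in the spirit of the sampling lemma of Gärtner and Welzl [GW].

### 2.4 The weights

It remains to choose weights for which $F$ grows quadratically. Put
$$L=\lceil\log8s\rceil,\qquad k=\lceil1/(8\varepsilon s)\rceil,\qquad\mu=2\varepsilon k .$$
We have $\mu\ge1/(4s)$, and either $\mu=2\varepsilon$ or $\mu s\le1/2$. Hence
$$2^L\mu\ge2\qquad\text{and}\qquad(1-\varepsilon)^2-\mu s\ge\gamma/4.\tag{5}$$
For each *level* $\ell=0,\dots,L-1$, take
$$d_\ell=\left\lceil\frac{d}{4\sqrt{(\ell+1)L}}\right\rceil$$
blocks, each consisting of $k4^\ell$ positions of weight $2^{-\ell}/\sqrt k$.

These positions meet the requirements of §2.3. Since $s<1/(2\varepsilon)$, we have $L\le3+\log(1/\varepsilon)\le d/8$. So every $d_\ell\ge2$, and $\sum_\ell d_\ell\le d/2+L\le d-1$. Since $ks<1/(2\varepsilon)$ by (5),
$$N\le dk4^{L-1}\le64\,dks^2\le16d/\varepsilon^2\le n/2 .$$

Now let $\mu<|z|\le2$. By (5), there is $t\in\{0,\dots,L-1\}$ with $2^t\mu<|z|\le2^{t+1}\mu$. Two positions whose levels sum to $t$ satisfy $u_au_b|z|>\mu/k=2\varepsilon$. Moreover, $d_\ell d_{t-\ell}\ge d^2/(16(t+1)L)$. Therefore
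$$F(z)\ge\frac14\sum_{\ell=0}^td_\ell d_{t-\ell}\,k^24^t\ge\frac{d^2k^24^t}{64L}\ge\frac{d^2z^2}{2^{10}\varepsilon^2L}.\tag{6}$$
The factor $1/4$ accounts for the pairs being unordered and consisting of distinct positions.

### 2.5 Conclusion

We have $\Pr[i=i']\le2/n$ and $Z^2\le4$. So (6) and Lemma 5 give
$$\mathbb E[Z^2\mathbf 1_{|Z|>\mu}]\le\frac8n+\frac{2^{10}\varepsilon^2L}{d^2}\cdot4\delta\le\frac{2^{13}\varepsilon^2\delta L}{d^2}.$$
Apply Lemma 3 conditionally on $(\Pi,J)$, and average using the concavity of the square root. Together with (4) and (5), this gives
$$\frac\gamma8\le\mathbb E\big[\|X\|^2-\mu\|X\|_0\big]\le\sqrt{m\cdot\frac{2^{13}\varepsilon^2\delta L}{d^2}} .$$
Squaring proves Theorem 1. ∎

## 3. Sharpness: proof of Theorem 2

We first show that once CountSketch has many more than $d^{3/2}$ rows, its error is controlled by its worst single collision. The proof is a fourth-moment calculation in the style of [NN13b].

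Let $V$ have $d$ orthonormal columns, and denote its rows by $v_i^\top$. Independently for each $i$, choose a uniform sign $\sigma_i$ and a row $h(i)$, uniform in a prescribed set of $b\ge d$ rows. The set may depend on $i$. Let $C$ be the matrix with columns $\sigma_ie_{h(i)}$.

**Lemma 6.** *With an empty maximum read as 0,*
$$\|V^\top C^\top CV-I\|\le\max_{i\ne j:\ h(i)=h(j)}\|v_i\|\|v_j\|+\Delta,$$
*where $\Delta\ge0$ and $\mathbb E\Delta=O\big((d^{3/2}/b)^{1/2}\big)$.*

*Proof.* For an edge $e=\{i,j\}$ with $i\neq j$, put $\xi_e=\sigma_i\sigma_j\mathbf 1_{h(i)=h(j)}$ and $M_e=v_iv_j^\top+v_jv_i^\top$. The error matrix is $E=\sum_e\xi_eM_e$.

Since $M_e^2\preceq2\|v_j\|^2v_iv_i^\top+2\|v_i\|^2v_jv_j^\top$, we have $\sum_eM_e^2\preceq2dI$. Hence
$$\sum_{e,f}\|M_eM_f\|_F^2=\operatorname{tr}\Big[\Big(\sum_eM_e^2\Big)^2\Big]\le4d^3.\tag{7}$$
Write $E^2=BB^\top+R$, where $B$ is the block row $(\xi_eM_e)_e$ and $R=\sum_{e\ne f}\xi_e\xi_fM_eM_f$.

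Expand $\mathbb E\|R\|_F^2$. The factor $\mathbb E[\xi_e\xi_f\xi_{e'}\xi_{f'}]$ vanishes unless every vertex has even degree in these four edges. This leaves two cases.

- If $\{e,f\}=\{e',f'\}$, the factor is at most $b^{-2}$. By (7), these terms contribute $O(d^3/b^2)$.
- If the edges form a 4-cycle, the factor is at most $b^{-3}$. The accompanying trace has absolute value at most $16\prod_i\|v_i\|^2$, with the product over the four vertices. These terms contribute $O(d^4/b^3)$.

Thus $\mathbb E\|R\|_F^2=O(d^3/b^2)$.

Next, $\|BB^\top\|=\|B^\top B\|\le\max_e\|\xi_eM_e\|^2+R_1$, where $R_1$ is the Frobenius norm of the off-diagonal blocks of $B^\top B$. By (7), $\mathbb ER_1^2\le4d^3/b^2$.

Finally, $\|M_e\|=\|v_i\|\|v_j\|+|\langle v_i,v_j\rangle|$. The quantity $R_2=\max_e|\xi_e\langle v_i,v_j\rangle|$ satisfies $\mathbb ER_2^2\le b^{-1}\sum_{i,j}\langle v_i,v_j\rangle^2=d/b$. Take $\Delta=(\|R\|_F+R_1)^{1/2}+R_2$. ∎

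*Proof of Theorem 2.* For a unit vector $\alpha\in\mathbb R^s$, define the $s$-sparse map $\Pi x=C(x\otimes\alpha)$. This is the coordinate duplication of [DKS], with unequal weights allowed.

Let $y_i^\top$ be the rows of an orthonormal basis matrix of $T$. Then $\|y_i\|\le1$ and $\sum_i\|y_i\|^2=d$. Lemma 6 applies with $v_{(i,t)}=\alpha_ty_i$.

Put $\lambda=2\varepsilon-2\varepsilon^2$. Call a pair of distinct indices *dangerous* if they can hash to the same row and their vectors $v,v'$ satisfy $\|v\|\|v'\|>\lambda$. Suppose every $T$ has at most $D$ dangerous pairs. Take
$$b=\big\lceil\max(2D/\delta,\ K_{\varepsilon,\delta}\,d^{3/2})\big\rceil$$
with $K_{\varepsilon,\delta}$ sufficiently large. With probability at least $1-\delta$, no dangerous pair collides and $\Delta\le\varepsilon^2$. The error is then at most $2\varepsilon-\varepsilon^2$, so $\Pi$ is an OSE. It remains to choose $\alpha$ and bound $D$.

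(a) Take $\alpha_t^2=1/(tH_s)$, where $H_s=\sum_{t\le s}1/t$, and hash all indices into the same $b$ rows. Given $i,j,t$, at most $\|y_i\|^2\|y_j\|^2/(tH_s^2\lambda^2)$ values of $t'$ make the pair $(i,t),(j,t')$ dangerous. Summing, we may take $D=d^2/(\lambda^2H_s)$.

(b) If $\gamma<0$, first decrease $s$ until $0\le\gamma<2\varepsilon$. Take $\alpha_t^2=\lambda$ for $t<s$, and $\alpha_s^2=\beta:=1-(s-1)\lambda$. Then $0<\beta\le\gamma+5\varepsilon$. Use $2b$ rows, reserving one half for the indices $(i,s)$ and the other half for the rest. Only pairs $(i,s),(j,s)$ with $\beta\|y_i\|\|y_j\|>\lambda$ are dangerous, so we may take $D=\beta^2d^2/\lambda^2$.

(c) Take $\alpha_t^2=1/s\le\lambda$ and a single set of $b$ rows. Then $D=0$. ∎

## 4. The second trade-off

For $s\ge3$, put $\eta=1/\log s$ and $\theta_0=((1-\varepsilon)^2-\eta)/s$.

**Theorem 7.** *For every $K>0$ there are $c,\varepsilon_0>0$ such that the following holds. Let $\varepsilon<\varepsilon_0$, $\delta\le1/10$, $d\ge\varepsilon^{-7}$, $n\ge10d^2$ and $1/(3\varepsilon)\le s\le K\varepsilon^{-1}\log d$. For every integer $Q\ge4\varepsilon/((1-\eta)\theta_0)$, every $s$-sparse OSE has*
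$$m\ge c\,\eta^2\,\frac d\varepsilon\,(\eta^3d)^{1/Q}.$$

The bound in [LL, Theorem 3] is
$$m\ge c_0\,s^{-K_1\delta(1+1/Q)}\,\eta^2\,\frac d\varepsilon\Big(\frac{\theta\eta^6d}{\varepsilon}\Big)^{1/Q},\qquad Q=\Big\lfloor\frac{4\varepsilon+\theta}{(1-\eta)\theta}\Big\rfloor,$$
for some $\theta\ge\theta_0$. We obtain it with $\theta=\theta_0$. For $s\ge1/(3\varepsilon)$ it follows from Theorem 7, since $\theta_0<3\varepsilon$. For smaller $s$ it follows from Theorem 1, since $\gamma\ge1/8$.

*Proof.* Implied constants may depend on $K$. Note that $Q\ge2$, and that we can make $d$ large by choosing $\varepsilon_0$ small.

**Setup.** Call a tuple of vectors *sound* if its Gram matrix has spectrum in $[(1-\varepsilon)^2,(1+\varepsilon)^2]$. Subtuples of a sound tuple are sound. A tuple of $d$ i.i.d. uniform columns is sound with probability at least $1-\delta-d^2/n\ge1/2$. Fix a value of $\Pi$ for which this probability is at least $1/2$. Delete the columns with norm outside $[1-\varepsilon,1+\varepsilon]$, which can only increase the probability. A *sample* now means a uniform remaining column.

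In each column, the squared entries that are at least $\theta_0$ sum to at least $\eta$. They lie in $O(\log s)$ dyadic ranges. So there are $\theta\ge\theta_0$ and $\rho=\Theta(\eta^2)$ such that, for a sample $X$,
$$p_r:=\Pr[X_r^2\ge\theta]\qquad\text{satisfies}\qquad\sum_rp_r\ge\rho/\theta .$$
Say that $X$ *hits* row $r$ if $X_r^2\ge\theta$. Each column hits at most $2/\theta$ rows.

Call $r$ *heavy* if $p_r\ge p:=\rho/(2\theta m)$. Then $\sum_{r\text{ heavy}}p_r\ge\rho/(2\theta)$. Set
$$q=\Big\lceil\frac{4\varepsilon}{(1-\eta)\theta}\Big\rceil\le Q,\qquad\chi=q+1,\qquad x=\frac{\chi}{dp}=\frac{2\chi\theta m}{\rho d}.$$
Both $\chi$ and $1/\eta$ are $O(\log d)$.

**Symmetry.** Call a tuple *bad* if it has an unsound subtuple of length at most $\chi$. Let $S$ consist of $d$ independent samples. Call $j$ further independent samples *critical* if they form a bad tuple together with $S$, but deleting any one of these $j$ samples leaves a tuple that is not bad.

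In a bad tuple, at most $\chi$ members can destroy badness by being deleted, since all such members lie in any given witness. By symmetry,
$$\Pr[\text{critical}]\le\binom\chi j\Big/\binom{d+j}j\le(\chi/d)^j .$$
From now on, condition on $S$ not being bad. This at most doubles the bound.

Let $P_r(k)$ be the probability that $k\le\chi$ independent samples, each conditioned to hit $r$, form an unsound tuple. Such a tuple is bad together with $S$. A minimal subtuple with this property is nonempty and critical. Hence
$$P_r(k)\le\sum_{j=1}^k\binom kjp_r^{-j}\Pr[\,j\text{ samples are critical and all hit }r\,].$$
Multiply by $p_r$ and sum over heavy rows:
$$\sum_{r\text{ heavy}}p_rP_r(k)\le\frac4\theta\sum_{j=1}^k\binom kjp^{1-j}\Big(\frac\chi d\Big)^j=\frac{4p}\theta\big((1+x)^k-1\big)\le\frac{4k\chi}{\theta d}(1+x)^{k-1}.\tag{8}$$

**Positive correlation.** This step follows an idea of [NN14]. Take $\chi$ independent samples conditioned to hit a heavy row $r$. Multiply each by the sign of its $r$th entry, obtaining $V_1,\dots,V_\chi$. Let $A$ be the average of $\langle V_a,V_b\rangle$ over $a\ne b$. Then $\mathbb EA=\|\mathbb EV_1\|^2\ge\theta$.

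If the tuple is sound, then
$$\chi(1-\varepsilon)^2+\chi qA\le\Big\|\sum_aV_a\Big\|^2\le\chi(1+\varepsilon)^2,$$
so $A\le4\varepsilon/q\le(1-\eta)\theta$. In every case $A\le2\varepsilon+2f$, where $f$ is the fraction of unsound pairs. Taking expectations gives
$$\eta\theta\le2\varepsilon P_r(\chi)+2P_r(2).$$
Multiply by $p_r$, sum over heavy rows, and use (8):
$$\eta^3\theta d\lesssim\varepsilon\chi^2(1+x)^q+\chi(1+x).\tag{9}$$

**Solving for $m=\rho dx/(2\chi\theta)$.** Suppose first that $q=1$. Then $\theta\ge4\varepsilon$, so the left side of (9) is large and $x\gtrsim\eta^3\theta d$. Hence
$$m\gtrsim\eta^5d^2\ge\eta^2(d/\varepsilon)(\eta^3d)^{1/2},$$
which suffices because $Q\ge2$.

Now suppose $q\ge2$. Then $4\varepsilon\le\chi\theta\le24\varepsilon$, and (9) gives
$$\eta^3d\lesssim\chi^3(1+x)^q+\chi^2(1+x)/\varepsilon .$$
If the second term dominates, then $(1+x)^q\ge(1+x)^2\gtrsim\varepsilon^2\eta^6d^2/\chi^4\ge d$. So in either case
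$$(1+x)^q\gtrsim\eta^3d/\chi^3 .$$
In particular $(1+x)^q\ge\sqrt d$, and $q=O(\log d)$ then gives $x\gtrsim1$. Since $\chi^{1/q}\le2$, it follows that $x\gtrsim1+x\gtrsim(\eta^3d)^{1/q}$. Therefore $m\gtrsim\eta^2(d/\varepsilon)(\eta^3d)^{1/Q}$. ∎
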